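\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nmax}{\mathbb{N}_{\max}}
\newcommand{\Zmax}{\mathbb{Z}_{\max}}
\newcommand{\Nflat}{\mathbb{N}^{\flat}}
\newcommand{\Zflat}{\mathbb{Z}^{\flat}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\blk}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{frontmatter}
\title{Reversing Copyless Cost-Register Automata:\\ Fields, Commutative Semirings, and Bounded Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Copyless cost register automata (CRA) are known not to be closed under reverse over the max-plus semiring of natural numbers, and the same was conjectured for fields. We prove a necessary condition for closure under reverse that applies to every commutative semiring. It follows that, over an additively or multiplicatively cancellative semiring, copyless CRA are closed under reverse if and only if they capture weighted automata, if and only if the semiring is locally finite. This settles the conjecture. For arbitrary commutative semirings we show that neither local finiteness nor any other condition inherited by subsemirings characterizes closure. Finally, we show that bounded alternation does not characterize the functions that can be reversed, and that reversibility is undecidable over the max-plus semiring.
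\end{abstract}
\end{frontmatter}

\section{Introduction}

Weighted automata (WA) compute functions from words to a semiring. Over a commutative semiring the direction in which they read is irrelevant, since transposing the transition matrices reverses the function.

Cost register automata (CRA), introduced by Alur et al.~\cite{Alur}, compute such functions deterministically, using registers that are updated with the semiring operations. A CRA is copyless if no update uses a register twice. Copyless CRA can be translated into WA~\cite{MR15}. Mazowiecki and Riveros~\cite{MR19} proved that they are strictly weaker than WA over $\N(+,\cdot)$ and over the max-plus semiring $\Nmax$ of natural numbers. Their main theorem is that over $\Nmax$ copyless CRA are not closed under reverse. They also proved that the subclass with bounded alternation (BAC) is closed under reverse.

Later work showed that equivalence of copyless CRA is undecidable over the min-plus semiring~\cite{ACMP} and described their power over $\Q$ on a one-letter alphabet~\cite{BFLM}. Recently, Mazowiecki, Puch and Smertnig~\cite{MPS} proved that over $\Q$ copyless CRA and polynomially ambiguous WA are incomparable, and conjectured that copyless CRA are not closed under reverse over fields. The counterexample of~\cite{MR19} does not help here, because it depends on the absence of inverses. It has the form $\max_j(a_1+\dots+a_{j-1}+b_j)$, which equals $\sum_i a_i+\max_j(b_j-\sum_{i\geq j}a_i)$ and is therefore copyless as soon as negative weights are allowed.

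In this paper we study closure under reverse over all commutative semirings. Our counterexample is a single automaton with one state, three registers and one parameter $t$. Intuitively, reversing it requires division by $t^n+t^m$. We show that this is impossible over a field because of the rank of Cauchy matrices, and over max-plus because of convexity. Both proofs treat the constants of the reversing automaton as indeterminates, so they do not depend on the semiring that surrounds $t$.

From these two cases we derive our main result (Theorem~\ref{thm:main}). If copyless CRA over a commutative semiring are closed under reverse, then for every element $t$ there are $m<n$ and a nonempty sum $u$ of powers of $t$ such that
\[
tu=u \qquad\text{and}\qquad t^m+u=t^n+u .
\]
For comparison, a commutative semiring is locally finite exactly when every element satisfies some equation $t^m=t^n$, and in that case closure is trivial. The two conditions coincide for rings, semifields, their subsemirings, and all semirings of characteristic zero. Hence on these semirings local finiteness determines whether copyless CRA are closed under reverse, whether they capture WA, and whether they collapse to BAC (Theorem~\ref{thm:dichotomy}). In particular, the conjecture of~\cite{MPS} holds precisely for the fields that are not algebraic over a finite field. The same dividing line is known for the ambiguity hierarchy of WA over fields~\cite{Kostolanyi}.

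One would like to drop all hypotheses from this dichotomy. We prove that this cannot be done. There is a semiring over which copyless CRA are closed under reverse, with a subsemiring over which they are not (Theorem~\ref{thm:flat}).

In the last part we turn from semirings to single functions. The results of~\cite{MR19} suggest that a function that is copyless in both directions might always be definable by a BAC. We refute this over $\Nmax$, over $\N(+,\cdot)$, and over every field that is not locally finite (Theorem~\ref{thm:bac}). We also show that over $\Nmax$ it is undecidable whether a copyless CRA can be reversed (Theorem~\ref{thm:undec}).

\emph{Organization}. Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:structure} we describe the loops of copyless CRA and define the counterexample. Sections~\ref{sec:fields} and~\ref{sec:maxplus} contain the two inexpressibility proofs, which we combine in Section~\ref{sec:closure}. Section~\ref{sec:bac} deals with bounded alternation, and Section~\ref{sec:conclusions} with the questions that remain.

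\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Semirings.} All semirings $(S,+,\cdot,0,1)$ are commutative, and $0$ is absorbing for the product. Zero divisors are allowed. Subsemirings contain $0$ and $1$, and homomorphisms preserve them. We write $\Zmax=(\Z\cup\{-\infty\},\max,+,-\infty,0)$, and $\Nmax$ for its subsemiring $\N\cup\{-\infty\}$. In these two semirings the symbols $+$, $0$ and $1$ keep their arithmetic meaning.

For $t\in S$, let $S_t=\{p(t)\mid p\in\N[T]\}$ be the subsemiring generated by $t$. The element $t$ is \emph{periodic} if $t^m=t^n$ for some $m<n$. We say that $S$ has \emph{characteristic zero} if $1,\,1+1,\,\dots$ are pairwise distinct. Otherwise there is an integer $\kappa\geq1$ such that $\kappa x+\kappa x=\kappa x$ for all $x\in S$.

A semiring is \emph{locally finite} if its finitely generated subsemirings are finite. This holds if and only if all its elements are periodic. Indeed, periodicity of $1+1$ leaves finitely many integer coefficients, and periodicity of the generators leaves finitely many monomials.

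\medskip\noindent\textbf{Copyless CRA.} Let $\cX$ be a finite nonempty set of registers. A \emph{substitution} $\sigma$ assigns to each register an expression built from registers, constants in $S$, and the two operations. It is \emph{copyless} if each register occurs at most once in all the expressions $\sigma(x)$ together. Copyless substitutions are closed under composition.

A \emph{copyless CRA} is a tuple $\cA=(Q,\Sigma,\cX,\delta,q_0,\nu_0,\mu)$. The function $\delta$ maps a state and a letter to a state and a copyless substitution, $\nu_0\colon\cX\to S$ is the initial valuation, and each $\mu(q)$ is an expression in which no register occurs twice. The automaton starts in $(q_0,\nu_0)$, performs the simultaneous assignments $x:=\sigma(x)$ of each transition, and outputs the value of $\mu(q)$ in its last state $q$. We write $\delta^*(p,w)=(q,\sigma)$ for the state and the composed substitution obtained by reading $w$ from $p$. A function is \emph{copyless} if a copyless CRA computes it.

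If nothing is evaluated during the run, the output is an expression without registers. The automaton is a \emph{BAC} if the number of changes of operation along a branch of this expression is bounded independently of the input. Both copyless CRA and BAC are closed under pointwise sum and product, and under case distinction by a regular language, by running automata in parallel. They are also closed under precomposition with a word morphism, by composing transitions.

\medskip\noindent\textbf{Generic constants.} Replace each constant of $\cA$, including the initial values, by an indeterminate. The result is the \emph{generic version} of $\cA$, a copyless CRA over a polynomial semiring $\N[\Xi]$. If it computes $G$, then $\cA$ computes $h\circ G$, where $h\colon\N[\Xi]\to S$ is the evaluation homomorphism.

\medskip\noindent\textbf{Reverse.} The \emph{reverse} of $f$ is $f^r(w)=f(w^r)$, where $w^r$ is the mirror image of $w$. We use three known facts. WA are closed under reverse. Every copyless function is computed by a WA~\cite{MR15}. BAC are closed under reverse~\cite[Theorem~5]{MR19}. The last fact, applied to the generic version, also covers semirings with zero divisors.

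\medskip\noindent\textbf{Removing zeros.} Suppose that sums and products of nonzero elements of $S$ are nonzero. Then the state can record which registers are zero, and the expressions can be simplified accordingly, as in~\cite[Lemma~2]{MR19}. This gives an equivalent \emph{zero-free} automaton, in which the zero of $S$ occurs only as an entire output expression. The construction preserves bounded alternation.

\section{The structure of loops in copyless CRA}\label{sec:structure}

Fix a copyless CRA $\cA$. The two tools of this section are versions of the translation into WA~\cite{MR15,MPS} and of the analysis of stable registers in~\cite{MR19}. We prove them in the form we need, which treats many different loops at once.

\subsection{A linear representation}

For $I\subseteq\cX$ let $x_I=\prod_{x\in I}x$. If $\sigma$ is copyless, then $\prod_{x\in I}\sigma(x)$ expands to a linear combination of monomials $x_J$. We define a matrix $M(w)$ indexed by $Q\times2^{\cX}$ as follows. If $\delta^*(p,w)=(q,\sigma)$, then $M(w)[(p,J),(q,I)]$ is the coefficient of $x_J$ in $\prod_{x\in I}\sigma(x)$. All other entries are zero. Composing substitutions gives $M(uv)=M(u)M(v)$. We denote the dimension of these matrices by $\rho=|Q|\cdot2^{|\cX|}\geq2$.

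\subsection{Stable registers}

Words act on the finite set $Q\times(\cX\cup\{\bot\})$. If $\delta^*(p,w)=(q,\sigma)$, then $w$ sends $(p,x)$ to $(q,y)$, where $y$ is the register such that $x$ occurs in $\sigma(y)$, and $y=\bot$ if there is none. This is well defined because $\sigma$ is copyless. Fix $\omega\geq1$ such that $w^\omega$ acts idempotently for every word $w$. An \emph{idempotent class} is the set of all words that act as a given idempotent.

\begin{lemma}\label{lem:stable}
Let $E$ be an idempotent class and $p$ a state. There are a state $q$ and a set $Z\subseteq\cX$ such that every $v\in E$ leads from $p$ to $q$ and satisfies $\delta^*(q,v)=(q,\sigma_v)$, where:
\begin{enumerate}
\item for $x\notin Z$, the expression $\sigma_v(x)$ contains no register;
\item for $x\in Z$, the expression $\sigma_v(x)$ contains $x$ and no other register of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
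Let $q$ be the state to which the words of $E$ lead from $p$. By idempotence they loop on $q$, and there they induce the same idempotent partial map on $\cX$. Let $Z$ be its image, which is also its set of fixed points.
\end{proof}

The registers in $Z$ are called \emph{stable}. For $y\notin Z$ let $\theta_v(y)$ be the value of $\sigma_v(y)$. For $x\in Z$ and $u,v\in E$, replace each non-stable $y$ in $\sigma_v(x)$ by $\theta_u(y)$ and expand the result as a formal polynomial $c_x(u,v)\cdot x+d_x(u,v)$. These two coefficients are fixed polynomials in the entries of $M(u)$ and $M(v)$.

Suppose that $\cA$ reads words $u_0,u_1,u_2,\dots\in E$, starting in state $p$. For $i\geq1$, the non-stable registers hold $\theta_{u_i}$ after $u_i$. Hence, for $i\geq2$, the word $u_i$ updates each stable register separately:
\begin{equation}\label{eq:affine}
x\;:=\;c_x(u_{i-1},u_i)\cdot x+d_x(u_{i-1},u_i).
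\end{equation}

Now take $p=q_0$ and fix $e\in E$. A \emph{loop} is a word $ue$ with $u\in E$. Loops belong to $E$ and are closed under concatenation, and $\theta_w=\theta_e$ for every loop $w$. We write $c_x(w)=c_x(e,w)$ and $d_x(w)=d_x(e,w)$, and $c_D(w)=\prod_{x\in D}c_x(w)$ for $D\subseteq Z$. Note that $c_x(ww')=c_x(w)c_x(w')$.

\begin{lemma}\label{lem:loops}
There are $\gamma_I\in S$ such that, for all loops $w_1,\dots,w_l$, the output of $\cA$ on $ee\,w_1\cdots w_l$ is
\begin{equation}\label{eq:output}
\sum_{I\subseteq Z}\gamma_I\prod_{x\in I}\Big(\sum_{i=0}^{l}d_x(w_i)\prod_{j>i}c_x(w_j)\Big),
\end{equation}
where $d_x(w_0)$ stands for the value of $x$ after $ee$. Moreover, for each $D\subseteq Z$ there are a row $\lambda_D$ and a column $\eta_D$ such that $c_D(w)=\lambda_D M(w)\eta_D$ for all loops $w$.
\end{lemma}
\begin{proof}
By~\eqref{eq:affine}, the bracket in~\eqref{eq:output} is the final value of $x$. The $\gamma_I$ are the coefficients of $\mu(q)$ after substituting $\theta_e$. Next, $c_D(w)$ is the coefficient of $x_D$ in $\prod_{x\in D}(c_x(w)x+d_x(w))$, so
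\[
c_D(w)=\sum_{J\,:\,J\cap Z=D}\Big(\prod_{y\in J\setminus Z}\theta_e(y)\Big)\,M(w)[(q,J),(q,D)].\qedhere
\]
\end{proof}

\subsection{The counterexample}\label{sec:witness}

For $t\in S$, let $f_t$ be computed by the following copyless CRA with one state. Initially $x=0$ and $y=z=1$, the output is $x$, and registers that are not assigned keep their value.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
a & y:=t\cdot y & \# & x:=x\cdot(y+z),\quad y,z:=1\\[2pt]
b & z:=t\cdot z & \$ & x:=x+y,\quad y,z:=1
\end{array}
\]
Given a candidate automaton for $f_t^r$ with exponent $\omega$, put $s=t^\omega$. For $k,n,m\geq1$ define the \emph{block}
\[
\blk{k,n,m}=\$\,a^{k\omega}\,\#\,a^{n\omega}b^{m\omega},\qquad A(\blk{k,n,m})=s^n+s^m,\qquad B(\blk{k,n,m})=s^k,
\]
and extend $A$ multiplicatively to concatenations of blocks. The mirror image of a block $\beta$ performs $x:=A(\beta)x+B(\beta)$. Therefore
\begin{equation}\label{eq:target}
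f_t^r(\beta_1\cdots\beta_l)=\sum_{j=1}^{l}A(\beta_1\cdots\beta_{j-1})\,B(\beta_j).
\end{equation}

All blocks have the same action in the candidate automaton, so the concatenations of $\omega$ blocks lie in one idempotent class $E$. Given $k_0\geq1$, we use
\[
e=\blk{k_0,1,2}^{\omega}\qquad\text{and the loops}\qquad[k,n,m]=\blk{k,n,m}\,\blk{k_0,1,2}^{2\omega-1}.
\]
They satisfy $A([k,n,m])=C\cdot(s^n+s^m)$, where $C=(s+s^2)^{2\omega-1}$.

\section{Inexpressibility of the reverse over fields}\label{sec:fields}

The next theorem assumes only that the subsemiring $S_t$ maps to a field. The automaton that we rule out may use any constants of $S$.

\begin{theorem}\label{thm:fields}
Let $t\in S$, and let $\varphi\colon S_t\to K$ be a homomorphism into a field such that $\varphi(t)$ is not periodic. Then $f_t^r$ is not copyless over $S$.
\end{theorem}

We use Chevalley's extension theorem~\cite[Lemma~5.19 and Theorem~5.21]{AM}. Let $R$ be a subring of a field $L$, and let $\psi$ be a homomorphism from $R$ to an algebraically closed field $K$. Then $\psi$ extends to a homomorphism $\pi\colon\cO\to K$ on a subring $R\subseteq\cO\subseteq L$ such that every $c\in L\setminus\cO$ satisfies $c^{-1}\in\cO$ and $\pi(c^{-1})=0$.

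\begin{proof}[Proof of Theorem~\ref{thm:fields}]
We may assume that $K$ is algebraically closed. Suppose that a copyless CRA computes $f_t^r$. We apply Section~\ref{sec:structure}, with $k_0=1$, to its generic version, which computes $G$ with $h\circ G=f_t^r$.

The differences of elements of $h^{-1}(S_t)$ form a subring $R$ of $\Q(\Xi)$, and $\varphi\circ h$ extends to $R$. Let $\pi\colon\cO\to K$ be given by Chevalley's theorem. For every word $w$ we have $G(w)\in\cO$ and $\pi(G(w))=\varphi(f_t^r(w))$. In the rest of the proof, $s$, $A$ and $C$ denote their images in $K$. Since $s$ is neither zero nor a root of unity, $s^n\neq\pm s^m$ for $n\neq m$. In particular, $C$ and $A(e)$ are nonzero.

We claim that for all $n\neq m$ there is a set $D\subseteq Z$ such that
\begin{equation}\label{eq:inverse}
c_D([1,n,m])\in\cO\qquad\text{and}\qquad\pi\big(c_D([1,n,m])\big)=\frac{1}{C\,(s^n+s^m)}.
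\end{equation}
Let $X=[1,n,m]$, $Y=[2,n,m]$ and $N=(|Z|+1)2^{|Z|}$. We slide $Y$ through a power of $X$ and put
\[
g_j=G(ee\,X^{N-j}\,Y\,X^{j})\qquad(0\leq j\leq N).
\]
Let $x_j$ be the final value of a stable register $x$ on the $j$-th word. The loops $XY$ and $YX$ act on $x$ by affine maps with the same slope, so these maps differ by a constant. Hence $x_{j+1}-x_j$ is a constant multiple of $c_x(X)^j$. Over $\Q(\Xi)$ it follows that $x_j$ is a linear combination of $1$ and $c_x(X)^j$ if $c_x(X)\neq1$, and of $1$ and $j$ otherwise. The output is multilinear in the stable registers. Thus $g_j$ is a linear combination of the sequences $j^i\,c_D(X)^j$ with $D\subseteq Z$ and $i\leq|Z|$.

Put $\chi_D(T)=T-c_D(X)$ if $c_D(X)\in\cO$, and $\chi_D(T)=c_D(X)^{-1}T-1$ otherwise. The polynomial
\[
\chi(T)=\prod_{D\subseteq Z}\chi_D(T)^{|Z|+1}=\sum_{j=0}^N r_jT^j
\]
has coefficients in $\cO$, and each $c_D(X)$ is a root of multiplicity at least $|Z|+1$. Therefore $\sum_jr_jg_j=0$.

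On the other hand, replacing one $X$ by $Y$ changes a single summand of~\eqref{eq:target}, so
\[
\pi(g_j)=\alpha+\alpha' A(X)^{-j},\qquad\text{where}\quad\alpha=\varphi(f_t^r(eeX^{N+1})),\quad\alpha'=A(ee)A(X)^N(s^2-s)\neq0 .
\]
Let $\bar\chi\in K[T]$ be the image of $\chi$ under $\pi$. We obtain $\alpha\,\bar\chi(1)+\alpha'\,\bar\chi(1/A(X))=0$. Since $\chi_\emptyset=T-1$, the first term vanishes, and $1/A(X)$ is a root of $\bar\chi$. Each factor $\chi_D$ with $c_D(X)\notin\cO$ is mapped to the constant $-1$, so the root comes from a factor with $c_D(X)\in\cO$. This proves~\eqref{eq:inverse}.

Colour each pair $(n,m)$, with $n$ even and $m$ odd, by a set $D$ satisfying~\eqref{eq:inverse}. By the bipartite Ramsey theorem there are distinct $n_0,\dots,n_\rho$ and distinct $m_0,\dots,m_\rho$ such that all pairs $(n_i,m_j)$ have the same colour $D$. By Lemma~\ref{lem:loops},
\[
c_D([1,n,m])=\Big(\lambda_D\,M(\$a^\omega\#a^{n\omega})\Big)\cdot\Big(M(b^{m\omega}\blk{1,1,2}^{2\omega-1})\,\eta_D\Big).
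\]
So the matrix $\big(c_D([1,n_i,m_j])\big)_{0\leq i,j\leq\rho}$ has rank at most $\rho$, and its determinant is zero. Its entries lie in $\cO$. Applying $\pi$ and Cauchy's determinant formula gives
\[
0=\det\Big(\frac{1}{s^{n_i}+s^{m_j}}\Big)_{i,j}=\frac{\prod_{i<j}(s^{n_j}-s^{n_i})(s^{m_j}-s^{m_i})}{\prod_{i,j}(s^{n_i}+s^{m_j})} .
\]
The right-hand side is nonzero, a contradiction.
\end{proof}

\section{Inexpressibility of the reverse over max-plus semirings}\label{sec:maxplus}

We now prove the analogous statement when $S_t$ maps to $\Zmax$. It applies in particular to the max-plus and min-plus semirings over the natural numbers, the integers and the reals.

\begin{theorem}\label{thm:maxplus}
Suppose that $S$ does not have characteristic zero. Let $t\in S$, and let $\varphi\colon S_t\to\Zmax$ be a homomorphism with $\varphi(t)\notin\{0,-\infty\}$. Then $f_t^r$ is not copyless over $S$.
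\end{theorem}

For $P,P'\in\N[\Xi]$ write $P\sqsubseteq P'$ if every monomial of $P$ occurs in $P'$. This preorder is compatible with sums and products. The following form of convexity replaces the rank bound of the previous section.

\begin{lemma}\label{lem:convex}
Let $c(n)=\lambda M^n\eta$, where $\lambda$, $M$ and $\eta$ are over $\N[\Xi]$ and have dimension $\rho\geq2$. Put $d=\rho!$ and $m=\rho^3d$. Then
\[
c(m)^{\rho+1}\;\sqsubseteq\;c(m-d)\,c(m+d)\,c(m)^{\rho-1}.
\]
\end{lemma}
\begin{proof}
View $c(n)$ as the sum of the weights of the paths of length $n$ in a graph with $\rho$ vertices. Cut a path of length $m$ into $\rho^2d$ segments of length $\rho$, and choose a cycle in each segment. Some $d$ of these cycles have the same length $\ell\leq\rho$ and the same base vertex. Call this vertex the anchor of the path.

A summand of $c(m)^{\rho+1}$ is the product of the weights of $\rho+1$ paths, and two of these paths have the same anchor. Remove $d/\ell$ of the chosen cycles from one of them, and insert them into the other at the anchor. The two lengths become $m-d$ and $m+d$, and the product of the weights is unchanged.
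\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxplus}]
Suppose that a copyless CRA computes $f_t^r$, and let its generic version compute $G$. Take $d$ and $m$ from Lemma~\ref{lem:convex}, and let $N=|Z|+1$. These numbers do not depend on the parameters $k_0,k_1\geq1$, which we choose at the end. Consider the loops
\[
U=[k_0,m,m]^{\rho+1},\qquad V=[k_0,m-d,m]\,[k_0,m+d,m]\,[k_0,m,m]^{\rho-1},\qquad Y=[k_1,1,2].
\]
By Lemma~\ref{lem:loops}, $c_x([k_0,n,m])$ has the form $\lambda M(a^\omega)^n\eta$ as a function of $n$. Lemma~\ref{lem:convex} then gives $c_x(U)\sqsubseteq c_x(V)$ for every $x\in Z$.

Let $W=ee\,V^N\,Y\,U^N$. For a position $i$ holding $V$ and a position $j$ holding $U$ in this sequence of $2N+1$ loops, let $W_{ij}$ be the result of exchanging the two loops. We claim that
\begin{equation}\label{eq:exchange}
G(W)\;\sqsubseteq\;\sum_{i,j}G(W_{ij}).
\end{equation}
By~\eqref{eq:output}, $G(W)$ is a sum of terms $\gamma_I\prod_{x\in I}\big(d_x(w_{p_x})\prod_{p>p_x}c_x(w_p)\big)$. Fix such a term. Since $N>|Z|$, we can choose $i$ and $j$ different from all the positions $p_x$. Compare the term with the one for $W_{ij}$ that has the same $I$ and the same positions $p_x$. The factor of $x$ is unchanged if $p_x<i$ or $p_x>j$. If $i<p_x<j$, one factor $c_x(U)$ is replaced by $c_x(V)$. This proves~\eqref{eq:exchange}.

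Choose $\kappa\geq1$ with $\kappa x+\kappa x=\kappa x$ in $S$. If $P\sqsubseteq P'$, then $\kappa h(P)+\kappa h(P')=\kappa h(P')$. For the two sides of~\eqref{eq:exchange} this is an equation in $S_t$, so we can apply $\varphi$. Writing $F=\varphi\circ f_t^r$, we get
\begin{equation}\label{eq:ineq}
F(W)\;\leq\;\max_{i,j}F(W_{ij}).
\end{equation}

Let $\tau=\varphi(s)$, a nonzero integer. The function $A$ does not depend on $k_0$ or $k_1$. So there is a bound $H$, independent of them, on $|\varphi(A(u))|$ for all sequences of blocks $u$ that are prefixes of $W$ or of some $W_{ij}$. Choose $k_0$ and $k_1$ with $(k_1-k_0)\tau>2H$. On each of these words, the largest summand of~\eqref{eq:target} under $\varphi$ is then the one for the first block of $Y$. Hence, for all $i$ and $j$,
\[
F(W)-F(W_{ij})=\varphi(A(V))-\varphi(A(U))=\max(-d\tau,0)+\max(d\tau,0)=d\,|\tau|>0,
\]
which contradicts~\eqref{eq:ineq}.
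\end{proof}

\section{Closure under reverse over commutative semirings}\label{sec:closure}

\subsection{A necessary condition}

Call $t\in S$ \emph{weakly periodic} if there are $m<n$ and a nonempty sum $u$ of powers of $t$, with repetitions allowed, such that $tu=u$ and $t^m+u=t^n+u$. A periodic element is weakly periodic, with $u=t^m+\dots+t^{n-1}$.

\begin{theorem}\label{thm:main}
Let $S$ be a commutative semiring with an element that is not weakly periodic. Then, for some $t\in S$, the function $f_t^r$ is not copyless over $S$. Consequently, copyless CRA over $S$ are not closed under reverse, and they lie strictly between BAC and WA.
\end{theorem}
\begin{proof}
The last sentence follows from the first claim, because BAC and WA are closed under reverse. For the first claim, assume that every $f_t^r$ is copyless. If $S$ had characteristic zero, then $S_{1+1}\cong\N\subseteq\Q$ would contradict Theorem~\ref{thm:fields}. So there is $\kappa\geq1$ with $\kappa x+\kappa x=\kappa x$ for all $x$.

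Write $x\preceq y$ if $\kappa x+\kappa y=\kappa y$. This is a preorder compatible with multiplication, and $x+y$ is a least upper bound of $x$ and $y$. Moreover, $x\preceq y\preceq x$ implies $\kappa x=\kappa y$. We fix $t\in S$ and show that it is weakly periodic.

The degree is a homomorphism $\N[T]\to\Zmax$. By Theorem~\ref{thm:maxplus} it does not factor through $S_t$. Hence two polynomials of different degrees take the same value at $t$. The same holds for the homomorphism that sends a nonzero polynomial to minus its least exponent. These two equations give $d,k,k'\in\N$ with
\[
t^d\preceq\sum_{i<d}t^i\qquad\text{and}\qquad t^k\preceq\sum_{k<i\leq k'}t^i .
\]
Let $J=t^k+t^{k+1}+\dots+t^{k+N}$ with $N=\max(d,k')$. The first relation, multiplied by $t^{k+N+1-d}$, shows that $tJ\preceq J$. The second shows that $J\preceq tJ$. Thus $u=\kappa J$ satisfies $tu=u$. For $i\geq k$ we have $t^i\preceq t^{i-k}u=u$, and therefore
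\begin{equation}\label{eq:absorb}
\kappa\,t^ky+u=u\qquad\text{for all }y\in S_t .
\end{equation}

Now consider the ring of differences $R$ of $S_t$. Two elements of $S_t$ have the same image in $R$ exactly when they become equal after adding a common element of $S_t$. We have $R=\Z[T]/I$ for an ideal $I$ containing $\kappa$. If $I\subseteq p\Z[T]$ for a prime $p$, then $t\mapsto T$ defines a homomorphism $S_t\to\mathbb{F}_p(T)$, contrary to Theorem~\ref{thm:fields}. So each $R/pR$ is a proper quotient of $\mathbb{F}_p[T]$, and hence finite. For every integer $j$, the group $jR/pjR$ is a quotient of $R/pR$. Going through the prime factors of $\kappa$, we see that $R$ is finite.

It follows that $t^m+y=t^n+y$ for some $m<n$ and $y\in S_t$. Multiply this equation by $t^k$ and add $(\kappa-1)t^ky+u$ to both sides. By~\eqref{eq:absorb}, the result is $t^{k+m}+u=t^{k+n}+u$.
\end{proof}

Weak periodicity of $t$ depends only on $S_t$. So the theorem applies to every commutative semiring that contains $\N$, $\Nmax$, the min-plus semiring of natural numbers, or some $\mathbb{F}_p[T]$, whatever other elements it has. Encoding each of the four letters by two bits gives a counterexample over a binary alphabet, which is the smallest possible.

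\subsection{A dichotomy}

For the usual families of semirings, weak periodicity is the same as periodicity, and we obtain an exact answer.

\begin{theorem}\label{thm:dichotomy}
Let $S$ be a commutative semiring that satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $x+z=y+z$ implies $x=y$;
\item[(b)] $xz=yz$ and $z\neq0$ imply $x=y$;
\item[(c)] $1+x\in\{1,x\}$ for all $x$;
\item[(d)] $S$ has characteristic zero.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(1)] copyless CRA over $S$ are closed under reverse;
\item[(2)] every WA over $S$ is equivalent to a copyless CRA;
\item[(3)] every copyless CRA over $S$ is equivalent to a BAC;
\item[(4)] $S$ is locally finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Over a locally finite semiring a WA reaches only finitely many weight vectors, so it is equivalent to a deterministic automaton with constant outputs. Thus (4) implies (2) and (3). Each of these implies (1), because WA and BAC are closed under reverse.

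Assume (1). Case (d) is excluded by Theorem~\ref{thm:fields} with $t=1+1$. By Theorem~\ref{thm:main}, each $t\in S$ satisfies $tu=u$ and $t^m+u=t^n+u$ for suitable $u$ and $m<n$. In case (a) we cancel $u$. In case (b), either $t=1$, or $u=0$ and $t^m=t^n$. In case (c), the sum $u$ is a single power $t^i$, and $t^{i+1}=t^i$. So every element is periodic, which is (4).
\end{proof}

\begin{corollary}
Copyless CRA over a field are closed under reverse if and only if the field is algebraic over a finite field. In particular, they are not closed under reverse over $\Q$, $\mathbb{R}$ or $\mathbb{C}$.
\end{corollary}

\subsection{The limits of the dichotomy}

We use a standard semiring, the flat extension of an infinite cyclic group. Let $\Zflat=\{t^n\mid n\in\Z\}\cup\{0,\infty\}$. Powers of $t$ multiply as usual, and $\infty\cdot x=\infty$ for $x\neq0$. For nonzero $x$ and $y$, the sum $x+y$ is $x$ if $x=y$, and $\infty$ otherwise. Let $\Nflat$ be the subsemiring without negative powers of $t$. Neither semiring is locally finite, and in both all elements are weakly periodic, since $1+t^n=\infty$ for $n\neq0$.

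\begin{theorem}\label{thm:flat}
Copyless CRA are closed under reverse over $\Zflat$, but not over its subsemiring $\Nflat$.
\end{theorem}
\begin{proof}
We first turn a zero-free copyless CRA over $\Zflat$ into a BAC. Represent a nonzero value $x$ by a triple $(\alpha,\beta,\gamma)$, where $\alpha,\beta$ are powers of $t$ and $\gamma\in\{1,\infty\}$, such that $x=\alpha\gamma$, and $\alpha\beta=1$ if $\gamma=1$. Products are computed componentwise. The sum of $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$ is represented by
\[
\big(\alpha,\ \beta',\ \gamma\gamma'(1+\alpha'\beta)\big).
\]
Each component is used once, so three registers for each original one give a copyless simulation. The first two components are always products of constants. The third is a product of constants and of factors $1+\delta$, where $\delta$ is a product of constants. The simulation is therefore a BAC, and BAC are closed under reverse.

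Now suppose that a zero-free copyless CRA computes $f_t^r$ over $\Nflat$. With the blocks of Section~\ref{sec:witness}, put
\[
u_j=\blk{j\omega,1,1}\,\blk{j\omega-1,1,1}\cdots\blk{(j-1)\omega+1,1,1}\in E,\qquad W_l=u_lu_{l-1}\cdots u_1\quad(l\geq3).
\]
Every summand of~\eqref{eq:target} on $W_l$ equals $t^{l\omega^2}$, so this is the output. Changing the first parameter of a single block makes the output $\infty$. We find such a change that the automaton does not notice.

Let $x$ be a stable register that occurs in $\mu(q)$, and write $c_{x,j}=c_x(u_{j+1},u_j)$ and $d_{x,j}=d_x(u_{j+1},u_j)$. By~\eqref{eq:affine}, the final value of $x$ on $W_l$ is
\[
x_0\prod_{i\leq l-2}c_{x,i}\;+\;\sum_{j\leq l-2}d_{x,j}\prod_{i<j}c_{x,i},
\]
where $x_0$ is its value after $u_lu_{l-1}$. By zero-freeness, $x_0$ and all $c_{x,i}$ are nonzero. If a zero-free expression over $\Nflat$ has value $t^n$, then each of its subexpressions has a value $t^i$ with $i\leq n$. So all nonzero summands above equal the same power of $t$, with exponent at most $l\omega^2$.

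This has two consequences. First, the exponents of $c_{x,1},\dots,c_{x,l-2}$ add up to at most $l\omega^2$, so their average is bounded. Second, the exponents of the nonzero $d_{x,j}$ do not increase with $j$. Hence there is an $H$ such that, for infinitely many $j$, the elements
\begin{equation}\label{eq:small}
c_{x,j},\quad d_{x,j},\quad c_{x,j-1},\quad d_{x,j-1}
\end{equation}
belong to $\{0,1,t,\dots,t^H\}$ simultaneously for all these registers $x$.

Identifying $t^{H+1},t^{H+2},\dots$ with $\infty$ gives a finite quotient of $\Nflat$. In this quotient the powers of $M(a^\omega)$ are eventually periodic. Take a large $j$ as above, and increase the first parameter of one block of $u_j$ by the period. The matrix $M(u_j)$ does not change in the quotient. So the elements~\eqref{eq:small} do not change in the quotient, and hence not in $\Nflat$. These are the only coefficients of the relevant registers that involve $u_j$, and the final non-stable values are still $\theta_{u_1}$. The output on $W_{j+2}$ is therefore unchanged, a contradiction.
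\end{proof}

Thus local finiteness is not necessary for closure under reverse, and weak periodicity of all elements is not sufficient. More generally, no property that passes to subsemirings is equivalent to closure under reverse.

\section{Bounded alternation and reversible functions}\label{sec:bac}

Call $f$ \emph{reversible} if both $f$ and $f^r$ are copyless. The reversible functions form the largest subclass of copyless functions that is closed under reverse, and they include the functions of BAC.

\subsection{Reversible functions with unbounded alternation}

\begin{lemma}\label{lem:types}
In Lemma~\ref{lem:stable}, suppose that $\cA$ is a BAC and that $p$ is reachable. Let $x\in Z$ occur in $\mu(q)$. Then either all $c_x(u,v)$ equal the unit of $S$, or all $d_x(u,v)$ equal the zero of $S$.
\end{lemma}
\begin{proof}
Consider the branch from the root of $\sigma_v(x)$ to $x$. If it contains a sum for some $v\in E$ and a product for some $v'\in E$, then repeating $vv'$ produces outputs of unbounded alternation. So these branches contain only sums, or only products.
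\end{proof}

\begin{theorem}\label{thm:bac}
Over $\N(+,\cdot)$, over every field that is not locally finite, and over $\Nmax$, there is a reversible function that no BAC computes.
\end{theorem}

The first two cases are easy. For $\Nmax$ we let the input supply values that the automaton cannot copy, an idea that also appears in the simulation of~\cite{ACMP}.

\begin{proof}
\textbf{Natural numbers.} The function $f(a^n)=2^n-1$ is computed by $x:=2x+1$ and equals its reverse. If a BAC computed it, then by Lemma~\ref{lem:types} the sequence $f(a^{(n+2)\omega})$ would be a combination of sequences $n^ic^n$ with nonnegative coefficients. This contradicts the uniqueness of exponential polynomials, since its constant term is $-1$.

\medskip\noindent\textbf{Fields.} Let $t$ be non-periodic, and let $f(b_1\cdots b_n)=\sum_ib_it^{n-i}$ on $\{0,1\}^*$. It is computed by $x:=tx+b$. Its reverse is the product $yz$, where $y:=t^{-1}(y+b)$ and $z:=tz$, starting from $y=0$ and $z=1$. Suppose that a BAC computes $f$, and take $e=(0^\omega1)^\omega$ and the loops $w=ee$ and $w'=0^\omega ee$. By Lemma~\ref{lem:types} their actions on the relevant registers commute. However,
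\[
f(ee\,ww')-f(ee\,w'w)=t^{|ee|}\,(t^\omega-1)\sum_{i<2\omega}t^{i(\omega+1)}\neq0 .
\]

\medskip\noindent\textbf{Max-plus: the function.} The alphabet is $\{a,\bar a,b,\bar b,m,\#\}$. The \emph{sections} of a word are the factors between consecutive letters $\#$. We put $f=0$ if there are none. Otherwise, let $a_j,\bar a_j,b_j,\bar b_j,m_j$ count the letters in the $j$-th of the $l$ sections, and define
\[
s_j=b_j+\sum_{i>j}a_i,\qquad\bar s_j=\bar b_j+\sum_{i\leq j}\bar a_i,\qquad g=\max_js_j,\qquad\bar g=\max_j\bar s_j .
\]
The function $g$ is copyless, using $x:=\max(x+a_j,b_j)$. So is the reverse of $\bar g$, using $x:=\max(x,\bar b_j)+\bar a_j$. Consider the following constraints, for all $j$ for which they make sense:
\begin{align}
&b_j\leq m_j, && m_{j-1}+a_j\leq m_j,\label{eq:c1}\\
&b_j+\bar b_{j-1}=b_{j-1}+\bar b_j+a_j+\bar a_j, && b_l=\bar b_l+\textstyle\sum_i\bar a_i.\label{eq:c2}
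\end{align}
Write each equation as two inequalities. Summing over all the inequalities $\alpha\leq\beta$, let $L=\sum\beta$ and $U=\sum\max(\alpha,\beta)$. Then $V=U-L\geq0$ is the total violation. Each count is used a bounded number of times, and all constraints but the last involve at most two consecutive sections. So $L$, $U$ and $m_l$ are computed by BAC, and hence are reversible.

We have $s_j-m_l=(b_j-m_j)+\sum_{i>j}(m_{i-1}+a_i-m_i)$, which is at most the violation of~\eqref{eq:c1}. The equations~\eqref{eq:c2} say that $s_j-\bar s_j=s_{j-1}-\bar s_{j-1}$ and $s_l=\bar s_l$, so $|s_j-\bar s_j|$ is at most their violation. Thus $g,\bar g\leq m_l+V$, and $g=\bar g$ if $V=0$. Distinguishing the cases $V=0$ and $V\geq1$, we get
\[
\max(m_l+2V,\ 1+g)=\max(m_l+2V,\ 1+\bar g).
\]
Adding $2L$, we define
\[
f=\max(m_l+2U,\ 1+g+2L)=\max(m_l+2U,\ 1+\bar g+2L).
\]
The first expression shows that $f$ is copyless, and the second that $f^r$ is.

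\medskip\noindent\textbf{Max-plus: the lower bound.} Suppose that a zero-free BAC computes $f$. Let $l=(n+1)\omega$ with $n$ large. In the \emph{base word}, the $j$-th section consists of powers of $a,\bar a,b,\bar b,m$, in this order, with
\[
(a_j,\bar a_j,b_j,\bar b_j,m_j)=\omega\cdot\big(3,\ 3,\ 3j+3,\ 3(l-j)+2,\ 3j+4\big).
\]
We write this word as $\#u_0\cdots u_n$, where each $u_i$ consists of $\omega$ sections, each followed by $\#$.

A \emph{raise} increases $b_j$ and $\bar b_j$ by $\omega$. A \emph{shift} decreases $a_j$ and increases $\bar a_j$ by $\omega$. We apply these changes only to the first section of some $u_i$ with $2\leq i<n$. All the $u_i$, changed or not, lie in one idempotent class. After one raise and one shift in different sections, all constraints hold, and $L$ does not depend on the two positions. Moreover, $g=m_l$ if the shift precedes the raise, and $g=m_l-\omega$ otherwise. So exchanging the two positions changes $f$ by $1$. We show that for some positions it does not change the output.

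All register values are in $\N$. By Lemma~\ref{lem:types}, each stable register $x$ in $\mu(q)$ is updated in~\eqref{eq:affine} either always by $x:=x+\ell_{x,i}$ or always by $x:=\max(x,\ell_{x,i})$. Here $\ell_{x,i}$ is the value of $x$ after reading $u_i$ from $q$, starting with $0$ in the stable registers and $\theta_{u_{i-1}}$ in the others. A change in $u_i$ affects only $\ell_{x,i}$ and $\ell_{x,i+1}$.

These two numbers change by an amount that is bounded independently of $n$ and $i$. Indeed, let $c$ be a letter and $k\geq2$. By~\eqref{eq:affine} for the class of $c^\omega$, reading $c^{(k+1)\omega}$ instead of $c^{k\omega}$ leads to the same state and changes each register by a bounded amount. Later copyless substitutions do not increase the $\ell_1$-distance between the two valuations.

For each register $x$ of the second kind, let $M_x=\max_{i\geq2}\ell_{x,i}$ on the base word, and fix an index at which this maximum is attained. Consider the even $i$ with $2\leq i<n$ such that neither $i$ nor $i+1$ is one of these indices. Colour $i$ by the following data, for both a raise and a shift in $u_i$:
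\begin{itemize}
\item for each $x$ of the first kind, the change in $\ell_{x,i}+\ell_{x,i+1}$;
\item for each $x$ of the second kind, the new value of $\max(M_x,\ell_{x,i},\ell_{x,i+1})-M_x$.
\end{itemize}
The number of colours is bounded independently of $n$, so two indices $i\neq i'$ have the same colour. A raise in $u_i$ with a shift in $u_{i'}$ then gives the same final values to the registers of $\mu(q)$ as a shift in $u_i$ with a raise in $u_{i'}$. This is a contradiction.
\end{proof}

\subsection{Undecidability}

Over $\Nmax$ there is no effective criterion for reversibility. The proof combines Theorem~\ref{thm:maxplus} over the integers with the familiar method of checking runs of counter machines by tropical automata (see, e.g.,~\cite{ACMP}).

\begin{theorem}\label{thm:undec}
Given a copyless CRA over $\Nmax$, it is undecidable whether its function is reversible. It is also undecidable whether it is equivalent to a BAC.
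\end{theorem}
\begin{proof}
We reduce from the halting problem for two-counter machines~\cite{Minsky}. Write sequences of configurations with the counters in unary, over letters different from $a,b,\#,\$$. A regular language $K$ checks the initial configuration, the halting state, the control flow and the zero tests. The remaining conditions for a halting run are linear equations between the counters of consecutive configurations.

Consider words $v_1x_1\cdots v_nx_n$ with $v_i\in K$ and $x_i\in\{a,b,\#,\$\}$. As in the previous proof, we construct BAC for functions $L$ and $U$ such that $U-L$ is the total violation of the equations in all the $v_i$. Let $t$ be the integer $1$, so that $f_t(x_1\cdots x_n)\leq n$. Define the copyless function
\[
g(v_1x_1\cdots v_nx_n)=\max\big(U,\ L+f_t(x_1\cdots x_n)\big),
\]
with $g=0$ on all other words.

If the machine does not halt, then $U\geq L+n$. So $g=U$ on words of this form, and $g$ is computed by a BAC and is reversible. If the machine has a halting run $v$, then for some constant $L_0$,
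\[
g^r(x_1v^r\cdots x_nv^r)=nL_0+\max\big(0,\ f_t^r(x_1\cdots x_n)\big).
\]
The function $f_t^r$ is nonnegative on words that contain $\$$, and $-\infty$ on the others. If $g^r$ were copyless, then subtracting $nL_0$ would make $f_t^r$ copyless over $\Zmax$, contrary to Theorem~\ref{thm:maxplus}. So $g$ is not reversible, and no BAC computes it.
\end{proof}

\section{Conclusions and future work}\label{sec:conclusions}

We showed that copyless CRA fail to be closed under reverse over every commutative semiring with an element that is not weakly periodic. For cancellative semirings, and in particular for all fields, closure holds only in the locally finite case.

We have not classified the semirings in which all elements are weakly periodic but some are not periodic. By Theorem~\ref{thm:flat}, both answers occur there, and a classification cannot be inherited by subsemirings. It would also be interesting to describe the reversible functions over a field, which by Theorem~\ref{thm:bac} go beyond bounded alternation. Finally, our proofs rely on commutativity, and we leave noncommutative semirings open.

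\end{document}
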